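# Rank two bundles on affine fourfolds via self-dual lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asok, Fasel and Hopkins used $\mathbb A^1$-homotopy theory to determine the Chern classes of rank two bundles on a smooth affine fourfold, and deduced a criterion for algebraizability. We prove both results in full by a direct construction. A symmetric form on the function fields of finitely many surfaces gives a self-dual module. This module gives a symplectic bundle, and the classical splitting theorems reduce its rank to two.

## 1. Introduction

Let $Sq^2\colon CH^2(X)\to CH^3(X)/2$ be the Steenrod operation of Voevodsky and Brosnan. The following results are due to Asok, Fasel and Hopkins [AFH, Theorems 2.2.2 and 2].

**Theorem A.** *Let $X$ be a smooth affine fourfold over an algebraically closed field $k$ of characteristic $\ne2$. Let $L$ be a line bundle with first Chern class $c_1$, and let $c_2\in CH^2(X)$. There is a rank two bundle with determinant $L$ and second Chern class $c_2$ if and only if*
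$$Sq^2c_2+c_1c_2=0\quad\text{in }CH^3(X)/2.\tag{$*$}$$

**Theorem B.** *Let $X$ be a smooth complex affine fourfold. A rank two analytic or topological complex vector bundle on $X^{an}$ is algebraizable if and only if its Chern classes are the cycle classes of a pair $(c_1,c_2)\in CH^1(X)\times CH^2(X)$ satisfying $(*)$.*

### Previous work

In dimensions two and three every pair $(c_1,c_2)$ occurs, by Murthy–Swan [MS] and Mohan Kumar–Murthy [MKM]. In dimension four the only proof I know is that of [AFH], which is the source quoted in the later accounts [AF21, BOS, ABH]. It runs obstruction theory on a motivic Moore–Postnikov tower of $BGL_2$. It needs:

- Morel's theory of $\mathbb A^1$-homotopy sheaves and the affine representability of vector bundles;
- the computation of $\pi_2^{\mathbb A^1}(BGL_2)$ and $\pi_3^{\mathbb A^1}(BGL_2)$, with their $\mathbb G_m$-actions;
- the Milnor conjecture on quadratic forms;
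- the identification of a twisted $k$-invariant with the operation in $(*)$.

### What is new

The theorems are known, and the contribution is a proof that needs none of these tools. It has three steps.

1. Represent $c_2$ modulo 2 by surfaces, and put a diagonal symmetric form on their function fields. Condition $(*)$ lets us add binary and quaternary forms so that the result contains a self-dual lattice $M$ (§§2–3).
2. An explicit Serre construction turns $M$ into a bundle with an $L$-valued symplectic form (§4).
3. A nowhere vanishing section of a symplectic bundle splits off a summand of rank *two*. So the last reduction goes directly from rank $4=\dim X$ to rank 2. Its only obstruction is the top Chern class, which is easy to remove (§5).

Section 6 is not needed for the proof. It shows that $(*)$ can fail, and corrects the example given for this in [AFH].

Several ideas have precedents. Lattices for forms with values in an injective resolution come from Pardon's construction of the Gersten–Witt complex [Pa]. The relation between residues of forms and $Sq^2$ is due to Totaro [To03]. Proposition 7 is a version of Serre's construction, in the spirit of Barge–Ojanguren [BaO]. Lemma 5 is well known, and a version of it enters [AFH] through [AF14, Proposition 5.2]. We prove what we need of these.

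### Quoted results

Besides standard commutative algebra, the proof of Theorem A uses the following.

**Splitting.** A bundle $P$ on $X$ has a nowhere vanishing section if its rank exceeds 4 (Serre [Se]), or if its rank is 4 and $c_4(P)=0$ in $CH^4(X)$ (Murthy [Mu, Theorem 3.8]).

**Fields.** Over the function field of a curve over $k$, quadratic forms of dimension $\ge3$ are isotropic (Tsen). For a field $F$ of characteristic $\ne2$, the group $H^2(F,\mathbb Z/2)$ is generated by the symbols $(f)\cup(g)$ (Merkurjev). See [GS, Chapters 6 and 8].

**Étale cohomology.** An affine $k$-variety of dimension $n$, and hence its function field, has no cohomology with coefficients in $\mathbb Z/2$ in degrees $>n$ [Mi, VI.7.2]. We also use the coniveau spectral sequence, recalled in Lemma 5.

**Chow groups.** The operation $Sq^2$ is a derivation of $CH^*/2$, commutes with pullback, and squares divisor classes. For a finite map $\nu\colon Y\to Y'$ of smooth varieties, with canonical classes $K_Y$ and $K_{Y'}$, one has [Br, §§8–9]
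$$Sq^2\nu_*[Y]=\nu_*(K_Y-\nu^*K_{Y'}).\tag{1}$$
A coherent sheaf $N$ on $X$ supported in codimension $\ge p\ge 1$, with codimension $p$ cycle $z$, has total Chern class [Fu, §15.3]
$$c(N)=1+(-1)^{p-1}(p-1)!\,z+\text{higher terms}.\tag{2}$$

The deepest inputs are the theorems of Murthy and Merkurjev. Each is used once. Both predate $\mathbb A^1$-homotopy theory, and neither concerns Steenrod operations or bundles of rank below the dimension.

## 2. Lattices

Write $X=\operatorname{Spec}A$ and regard $L$ as an $A$-module. Curves and surfaces are integral closed subschemes, identified with their generic points. Hom and Ext are taken over $A$. Since $-1$ is a square in $k$, signs play no role modulo squares.

The minimal injective resolution of $L$ has the form [BH, §§3.2–3.3]
$$0\to L\to E^0\xrightarrow{d}E^1\xrightarrow{d}\cdots\xrightarrow{d}E^4\to0,\qquad E^p=\bigoplus_{\operatorname{codim}x=p}E_x,$$
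where $E_x$ is the injective hull of $k(x)$. The elements of $E_x$ killed by the prime ideal of $x$ form a one-dimensional $k(x)$-vector space $\omega_x$. If $N$ is finitely generated and supported in codimension $\ge p$, then $\operatorname{Hom}(N,E^{p-1})=0$, so
$$\operatorname{Ext}^p(N,L)=\{\phi\in\operatorname{Hom}(N,E^p):d\phi=0\}.\tag{3}$$

Let $p$ be 2 or 3. A **$p$-space** is a finite orthogonal sum $V=\bigoplus V_x$ over points of codimension $p$, where $V_x$ is a finite-dimensional $k(x)$-vector space with a nondegenerate symmetric form valued in $\omega_x$. Write $b\colon V\times V\to E^p$ for the total form. For nonzero $e_i\in\omega_{x_i}$, with the $x_i$ not necessarily distinct, the **diagonal space** $\langle e_1,\dots,e_n\rangle$ is $\bigoplus k(x_i)$ with the form $\sum a_ia_i'e_i$.

A **lattice** is a finitely generated submodule $M\subset V$ whose localization at each point $x$ of codimension $p$ is $V_x$. The form $b$ identifies $V$ with $\operatorname{Hom}(M,E^p)$. By (3),
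$$M^\#:=\{v\in V: d\,b(v,M)=0\}\cong\operatorname{Ext}^p(M,L).$$
Thus $M^\#$ is again a lattice, and its formation commutes with localization. Call $M$ **integral** if $M\subset M^\#$, and **self-dual** if $M=M^\#$. Every integral lattice $M$ lies in a maximal one, since all integral lattices containing it lie in the noetherian module $M^\#$.

**Lemma 1.** *Every lattice has projective dimension $\le3$. If $M$ is a lattice in a 2-space, then $M^\#$ has projective dimension $\le2$.*

*Proof.* Let $\mathfrak m$ be a maximal ideal. On each $V_x$ some element of $\mathfrak m$ acts invertibly, so $\operatorname{Ext}^i(A/\mathfrak m,V)=0$ for all $i$. In particular, lattices have depth $\ge1$ at $\mathfrak m$. If $p=2$, then $V/M^\#$ embeds in $\operatorname{Hom}(M,E^3)$, in which no nonzero element is killed by $\mathfrak m$. Hence
$$\operatorname{Ext}^1(A/\mathfrak m,M^\#)=\operatorname{Hom}(A/\mathfrak m,V/M^\#)=0,$$
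and $M^\#$ has depth $\ge2$. Apply the Auslander–Buchsbaum formula. ∎

For an integral lattice $M$ in a 2-space, $M^\#/M$ is supported in codimension $\ge3$. It carries the symmetric form $q=d\circ b$, with values in $E^3$. This is the analogue of the discriminant form of a lattice over $\mathbb Z$.

**Lemma 2.** *Let $M$ be a maximal integral lattice in a 2-space, and put $Q=M^\#/M$.*

*(a) The localization $Q_C$ at each curve $C$ is anisotropic, and $Q\to\bigoplus_CQ_C$ is injective.*

*(b) Every $\phi\colon Q\to E^3$ with $d\phi=0$ equals $q(v,-)$ for some $v\in Q$.*

*Proof.* (a) If $v\in M^\#$ and $d\,b(v,v)=0$, then $M+Av$ is integral, so $v\in M$. Thus $Q$ is anisotropic, and so is $Q_C$, by clearing denominators. If $v\in Q$ vanishes in every $Q_C$, then every component of $q(v,v)\in\bigoplus E_C$ vanishes, so $v=0$.

(b) By Lemma 1, $\operatorname{Ext}^3(M^\#,L)=0$. So $\phi$, viewed as a map on $M^\#$, equals $d\,b(v,-)$ for some $v\in V=\operatorname{Hom}(M^\#,E^2)$. It kills $M$, so $v\in M^\#$. ∎

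**Lemma 3.** *Suppose that a 3-space $\bigoplus_C\langle e_C,u_Ce_C\rangle$, with $u_C\in k(C)^\times$, contains a self-dual lattice $Q$. Then the zero-cycle $\sum_C\operatorname{div}(u_C)$ on $X$ has even coefficients.*

*Proof.* For lattices $N'\subset N$, let $[N:N']$ be the zero-cycle of the finite length module $N/N'$. Extend this index additively to all pairs of lattices. Lemma 1 gives an exact sequence
$$0\to N^\#\to N'^\#\to\operatorname{Ext}^4(N/N',L)\to0.$$
The last term is the Matlis dual of $N/N'$ and has the same zero-cycle. Hence $[N:N']=[N'^\#:N^\#]$ for all pairs, and every lattice $N$ satisfies
$$[N^\#:N]=[N^\#:Q^\#]+[Q:N]=2[Q:N].$$

Take $N=\bigoplus_C(\mathcal O_C\oplus\mathcal O_C)$, where $\mathcal O_C$ is the coordinate ring of $C$. Then $N^\#=\bigoplus_C(J_C\oplus u_C^{-1}J_C)$, where $J_C$ is the dual of $\mathcal O_C$ in $\langle e_C\rangle$. Since $[u_C^{-1}\mathcal O_C:\mathcal O_C]=\operatorname{div}(u_C)$,
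$$[N^\#:N]=\sum_C\bigl(2[J_C:\mathcal O_C]+\operatorname{div}(u_C)\bigr).$$
Comparing the two formulas proves the lemma. ∎

## 3. Constructing a self-dual lattice

### Residues of a diagonal space

Let $S\subset X$ be a surface, with normalization $\nu\colon\tilde S=\operatorname{Spec}B\to X$. By (3),
$$\Omega:=\{e\in\omega_S:d(Be)=0\}=\operatorname{Ext}^2(B,L).$$
Up to a twist, this is the usual description of the canonical module of $B$ [BH, 3.3.7]. It is a reflexive $B$-module of rank one and class $K_{\tilde S}-\nu^*K_X+\nu^*c_1$.

A nonzero $e\in\omega_S$ is a rational section of $\Omega$, so it has a Weil divisor $\operatorname{div}(e)=\sum_Dv_D(e)D$ on $\tilde S$. Formula (1) gives
$$\nu_*\operatorname{div}(e)=Sq^2[S]+c_1[S]\quad\text{in }CH^3(X)/2.\tag{4}$$
To apply (1), delete from $X$ the images of the finitely many singular points of $\tilde S$. This does not change $CH^3(X)$.

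Let $V=\langle e_1,\dots,e_n\rangle$ be a diagonal 2-space, with $e_i\in\omega_{S_i}$. Put
$$z(V)=\sum_i[S_i],\qquad r(V)=\sum_i\nu_{i*}\operatorname{div}(e_i)\bmod2.$$
We regard $r(V)$ as an actual cycle with coefficients in $\mathbb Z/2$, without passing to rational equivalence.

For a Weil divisor $\Delta$ on $\tilde S$, let $\mathcal O(\Delta)\subset k(S)$ be the module of functions with poles bounded by $\Delta$. The definition of $\Omega$ shows that the dual of $\mathcal O(\Delta)$ in $\langle e\rangle$ is $\mathcal O(\operatorname{div}e-\Delta)$. So $V$ has the integral lattice
$$M_0=\bigoplus_i\mathcal O\bigl(\lfloor\tfrac12\operatorname{div}e_i\rfloor\bigr),\qquad\text{with}\qquad M_0^\#=\bigoplus_i\mathcal O\bigl(\lceil\tfrac12\operatorname{div}e_i\rceil\bigr).$$

The **residue** of $V$ at a curve $C$ is $R_C=(M_0^\#/M_0)_C$, with the form induced by $q$. It has one summand $k(D)$ for each $i$ and each curve $D\subset\tilde S_i$ above $C$ with $v_D(e_i)$ odd. Thus $R_C$ is a $k(C)$-vector space, and its dimension modulo 2 is the coefficient of $C$ in $r(V)$.

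To compute the form, fix a surface $S\supset C$. The ring $B_C$ is a semilocal Dedekind domain, so
$$\omega_S/\Omega_C=\bigoplus_{D\to C}\omega_S/\Omega_D,$$
and summands of $R_C$ belonging to different $D$ are orthogonal. For each $D$, choose a uniformizer $t$ and an element $\varepsilon\in\omega_S$ with $v_D(\varepsilon)=-1$. The composite
$$\tau_D\colon k(D)\xrightarrow{\ \cdot\varepsilon\ }\omega_S/\Omega_D\subset\omega_S/\Omega_C\xrightarrow{\ d\ }E_C$$
is a $k(C)$-linear map into $\omega_C$. It is nonzero, because $\Omega_C$ is the largest $B_C$-submodule of $\omega_S$ that maps to zero in $E_C$.

An entry $e$ of odd valuation can be written $e=t^{2m}w\varepsilon$, with $w$ a unit at $D$. In the basis $t^{-m}$, its summand has the form
$$(a,a')\longmapsto\tau_D(\bar w\,aa'),\qquad a,a'\in k(D).\tag{5}$$
In particular $R_C$ is nondegenerate. Fix a basis of each line $\omega_C$, and put
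$$\delta_C(V)=\det R_C\in k(C)^\times/k(C)^{\times2}.$$
Under orthogonal sums, $z$ and $r$ add and $\delta_C$ multiplies.

For $f,g\in k(S)^\times$, the tame symbol at $C$, taken modulo squares, is
$$\partial_C\{f,g\}=\prod_{D\to C}N_{k(D)/k(C)}\Bigl(\overline{f^{v_D(g)}g^{-v_D(f)}}\Bigr).$$

**Lemma 4.** *Let $e\in\omega_S$ be nonzero and let $f,g\in k(S)^\times$.*

*(a) The space $\langle e,fe\rangle$ has $z=2[S]$ and $r=\operatorname{div}(f)\bmod 2$.*

*(b) The space $\langle e,fe,ge,fge\rangle$ has $z=4[S]$, $r=0$, and $\delta_C=\partial_C\{f,g\}$ for every $C$.*

*Proof.* Only the formula for $\delta_C$ needs proof. The determinant of (5) is $N_{k(D)/k(C)}(\bar w)$ times a factor independent of $w$. Fix $D$ and put $h=f^{v_D(g)}g^{-v_D(f)}$.

If $v_D(f)$ and $v_D(g)$ are both even, then none or all of the four entries have odd valuation. The product of their units $w$ is a square, and so is $h$.

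Otherwise exactly two entries have odd valuation. Modulo squares, their ratio is the unique element of $\{f,g,fg\}$ of even valuation, and this element equals $h$ modulo squares.

In both cases the number of summands is even, so the factors independent of $w$ cancel. Thus $D$ contributes $N_{k(D)/k(C)}(\bar h)$. ∎

**Lemma 5.** *Let $u_C\in k(C)^\times/k(C)^{\times2}$ be trivial for all but finitely many $C$, and suppose that $\sum_C\operatorname{div}(u_C)=0$ as a cycle modulo 2. Then there are finitely many surfaces $T_j$ and functions $f_j,g_j\in k(T_j)^\times$ such that $u_C=\prod_j\partial_C\{f_j,g_j\}$ for every $C$.*

*Proof.* The coniveau spectral sequence
$$\mathrm E_1^{p,q}=\bigoplus_{\operatorname{codim}x=p}H^{q-p}(k(x),\mathbb Z/2)\ \Longrightarrow\ H^{p+q}_{\text{ét}}(X,\mathbb Z/2)$$
has the residue maps as its first differentials [BlO, §3; JSS]. Its row $q=4$ ends with
$$\bigoplus_SH^2(k(S),\mathbb Z/2)\longrightarrow\bigoplus_Ck(C)^\times/k(C)^{\times2}\xrightarrow{\operatorname{div}}\bigoplus_{x\text{ closed}}\mathbb Z/2,$$
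where the first map sends $(f)\cup(g)$ to $(\partial_C\{f,g\})_C$.

The terms with $p>4$ vanish. So do those with $q>4$, since $k(x)$ has transcendence degree $4-p$. Hence the homology $\mathrm E_2^{3,4}$ of the displayed complex equals $\mathrm E_\infty^{3,4}$. This is a subquotient of $H^7_{\text{ét}}(X,\mathbb Z/2)$, which is zero because $X$ is affine. So the complex is exact, and Merkurjev's theorem finishes the proof. ∎

### The two corrections

**Proposition 6.** *If $(*)$ holds, there is a diagonal 2-space $V$ that contains a self-dual lattice and satisfies $z(V)=c_2$ in $CH^2(X)/2$.*

*Proof.* First consider any diagonal 2-space $V$ with $r(V)=0$. Enlarge $M_0$ to a maximal integral lattice $M$, and put $Q=M^\#/M$. The subspace $U=(M/M_0)_C$ of $R_C$ is totally isotropic, and $Q_C=U^\perp/U$. So $Q_C$ is obtained from $R_C$ by removing hyperbolic planes. It is therefore nondegenerate, of even dimension, and of determinant $\delta_C(V)$.

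By Lemma 2(a) and Tsen's theorem, $Q_C$ is either zero or an anisotropic plane $\langle e_C,u_Ce_C\rangle$. In the second case $\delta_C(V)=u_C$ is not a square. Lemma 2 also says that $Q$ is a self-dual lattice in the 3-space $\bigoplus_CQ_C$. We conclude that whenever $r(V)=0$:

- **(i)** $\sum_C\operatorname{div}\delta_C(V)=0$ modulo 2, by Lemma 3.
- **(ii)** If every $\delta_C(V)$ is trivial, then $Q=0$, so $M$ is self-dual.

Now write $c_2=\sum[S_i]$ in $CH^2(X)/2$. Choose any nonzero $e_i\in\omega_{S_i}$ and put $V_1=\langle e_1,\dots,e_n\rangle$. By (4) and $(*)$, the cycle $r(V_1)$ is zero in $CH^3(X)/2$. So, modulo 2, it is a sum of divisors of rational functions on surfaces. Adding the corresponding spaces of Lemma 4(a) gives a space $V_2$ with $r(V_2)=0$.

By (i) and Lemma 5, the family $\delta_C(V_2)$ is a product of tame symbols. Adding the corresponding spaces of Lemma 4(b) gives a space $V$ with $r(V)=0$ and all $\delta_C(V)$ trivial. By (ii), $V$ contains a self-dual lattice. Neither correction changes $z$ modulo 2. ∎

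## 4. From a self-dual lattice to a symplectic bundle

For a finitely generated projective module $P$, write $P^*=\operatorname{Hom}(P,L)$. Call $P$ **symplectic** if it is equipped with an alternating form $\psi\colon P\times P\to L$ inducing an isomorphism $P\cong P^*$. For example, $N\oplus N^*$ is symplectic for every finitely generated projective $N$. Put $H=A\oplus L$.

**Proposition 7.** *Let $M$ be a self-dual lattice in a 2-space, generated by $n$ elements. There is a symplectic module $P$ with $[P]=n[H]-[M]$ in $K_0(X)$.*

*Proof.* Choose a surjection $F=A^n\to M$, written $x\mapsto\bar x$, with kernel $F'$. The values of $b$ on $M$ lie in $\ker(d\colon E^2\to E^3)=dE^1$. Lifting the Gram matrix symmetrically gives a symmetric form $\beta\colon F\times F\to E^1$ with $d\beta(x,y)=b(\bar x,\bar y)$. Define
$$P=\{(x,\lambda)\in F'\oplus\operatorname{Hom}(F,E^0):d\lambda=\beta(x,-)\},$$
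$$\psi\bigl((x,\lambda),(x',\lambda')\bigr)=\lambda(x')-\lambda'(x).$$
The form $\psi$ is alternating. Its values lie in $L=\ker(d\colon E^0\to E^1)$ because $\beta$ is symmetric.

For $x\in F'$, the map $\beta(x,-)$ takes values in $\ker(d\colon E^1\to E^2)=dE^0$. It lifts to $E^0$ since $F$ is free. Hence there is an exact sequence
$$0\to F^*\to P\to F'\to0,\tag{6}$$
which gives the formula for $[P]$.

*The module $P$ is projective.* By Lemma 1, $M=M^\#$ has projective dimension $\le2$. So $F'$ and $P$ have projective dimension $\le1$, and it suffices to prove $\operatorname{Ext}^1(P,L)=0$. By (6), this group is the cokernel of the connecting map
$$F=\operatorname{Hom}(F^*,L)\longrightarrow\operatorname{Ext}^1(F',L)\cong\operatorname{Ext}^2(M,L).$$
Let $y\in F$. Evaluation at $y$ extends from $F^*$ to the map $P\to E^0$, $(x,\lambda)\mapsto\lambda(y)$. Applying $d$ gives the cocycle $\beta(-,y)$ on $F'$. Extending this to $F$ and applying $d$ again gives $b(-,\bar y)$ on $M$. So, up to sign, the connecting map is the surjection $F\to M=M^\#\cong\operatorname{Ext}^2(M,L)$, and its cokernel is zero.

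*The form $\psi$ is perfect.* Outside the support of $M$ we have $F'=F$. There, in local bases adapted to (6), $\psi$ has the invertible matrix $\left(\begin{smallmatrix}0&I\\-I&*\end{smallmatrix}\right)$. So $\det\psi$ is a section of a line bundle whose zeros lie in codimension $\ge2$. It therefore has no zeros. ∎

## 5. Proofs of the theorems

### Proof of Theorem A

*Necessity.* By the splitting principle we may write $c_1=a+a'$ and $c_2=aa'$ with $a,a'$ divisor classes. Then $Sq^2c_2=a^2a'+aa'^2=c_1c_2$ modulo 2.

*Sufficiency.* For a symplectic module $P$ of rank $2n$, put
$$\rho(P)=[P]-(n-1)[H]\in K_0(X).$$
Propositions 6 and 7 give a symplectic $P$ with $\rho(P)=[H]-[M]$. By (2), $c_2(\rho(P))=z(V)$, which is congruent to $c_2$ modulo $2CH^2(X)$.

We first adjust two Chern classes. Let $\gamma=\sum m_i[Z_i]$ be a cycle of codimension $p\in\{2,4\}$. The class $\alpha=\sum m_i[\mathcal O_{Z_i}]$ can be written $[N]-m[A]$ with $N$ projective of rank $m$. Adding $N\oplus N^*$ to $P$ adds $\alpha+\alpha^*$ to $\rho(P)$, where $*$ also denotes the induced involution of $K_0(X)$. We have
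$$[\mathcal O_Z]^*=\sum_j(-1)^j[\operatorname{Ext}^j(\mathcal O_Z,L)].$$
At the generic point of $Z$ only the term $j=p$ survives, and it has length one. Since $p$ is even, (2) gives
$$c(\alpha+\alpha^*)=1-2(p-1)!\,\gamma+\text{higher terms}.$$

Taking $p=2$, we can change $c_2(\rho(P))$ by any element of $2CH^2(X)$. Taking $p=4$, we can then change $c_4(\rho(P)+[H])$ by any element of $12\,CH^4(X)$ without affecting $c_2$.

The group $CH^4(X)$ is divisible. Indeed, every closed point lies on a curve, and the Picard group of the normalization of that affine curve is a quotient of a Jacobian. So we can arrange
$$c_2(\rho(P))=c_2,\qquad c_4(\rho(P)+[H])=0.$$
After adding copies of $H$, we may also assume that $P$ has rank at least 4.

Now we lower the rank. If $P$ has a nowhere vanishing section $v$, then $\psi(v,-)\colon P\to L$ is surjective and has a section $\sigma$. The map
$$H\to P,\qquad(a,l)\mapsto av+\sigma(l),$$
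preserves the symplectic forms. So $P=H\perp P'$ with $P'$ symplectic and $\rho(P')=\rho(P)$.

By Serre's theorem we can repeat this until $P$ has rank 4. Then $[P]=\rho(P)+[H]$, so $c_4(P)=0$, and Murthy's theorem allows one more step. The result is a symplectic module $P'$ of rank two. Its form gives $\det P'\cong L$, and $[P']=\rho(P)$ gives $c_2(P')=c_2$. ∎

### Proof of Theorem B

This deduction is the one in [AFH]. The map
$$(c_1,c_2)\colon BU(2)\to K(\mathbb Z,2)\times K(\mathbb Z,4)$$
is bijective on $\pi_i$ for $i\le4$ and surjective on $\pi_5$. By the Andreotti–Frankel theorem, $X^{an}$ has the homotopy type of a CW complex of dimension $\le4$. So Chern classes give a bijection from topological rank two bundles to $H^2(X^{an},\mathbb Z)\times H^4(X^{an},\mathbb Z)$. By Grauert's Oka principle [Gr], analytic bundles on the Stein manifold $X^{an}$ have the same classification.

A bundle is therefore algebraizable exactly when its Chern classes are the cycle classes of the Chern classes of an algebraic rank two bundle. Apply Theorem A. ∎

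## 6. The condition can fail

Let $Y=\mathbb P^1\times T$, and let $\xi$ be the hyperplane class of the first factor. We treat two cases together, writing $\mu$ and $\eta$ for the other hyperplane classes.

| $T$ | relations | ample class $h$ | $(c_1,c_2)$ | $Sq^2c_2+c_1c_2$ |
|---|---|---|---|---|
| $\mathbb P^3$ | $\mu^4=0$ | $\mu$ | $(\mu,\mu^2)$ | $\mu^3$ |
| $\mathbb P^1\times\mathbb P^2$ | $\eta^2=\mu^3=0$ | $\eta+\mu$ | $(0,\eta\mu)$ | $\eta\mu^2$ |

**Proposition 8.** *In each case there is a smooth complex hypersurface $Z\subset Y$ of class $3\xi+4h$ whose affine complement $X$ has the following properties. The cycle class maps on $CH^1(X)$ and $CH^2(X)$ are injective, and the pair in the table violates $(*)$. Hence the rank two topological bundle with these algebraic Chern classes is not algebraizable.*

*Proof.* We use Totaro's degeneration [To13, proof of Theorem 3.1]. Choose sections $\ell_0,\dots,\ell_3$ of $\mathcal O_T(h)$ over $\mathbb Q$ with no common zero. Let $Z_0$ be the zero locus of
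$$G_0=\sum_{i=0}^3y_0^{3-i}y_1^i\ell_i^4.$$
Suppose a curve in $Z_0$ has odd $\xi$-degree. On its normalization, $t=y_1/y_0$ has a zero of odd order. At that point the nonzero terms $t^i\ell_i^4$ have distinct orders modulo 4, so they cannot sum to zero. This contradiction shows that every curve in $Z_0$ has even $\xi$-degree.

Let $G$ define a smooth hypersurface of the same class over $\mathbb Q$. For transcendental $s\in\mathbb C$, the hypersurface $Z=\{G_0+sG=0\}$ is smooth. The components of the relative Hilbert scheme of this family are proper over $\mathbb A^1_{\mathbb Q}$. So every curve in $Z$ specializes to a one-cycle on $Z_0$ of the same $\xi$-degree, and this degree is even.

Consequently $\gamma\mapsto\deg(\xi\gamma)\bmod2$ descends from $CH^3(Y)$ to $CH^3(X)/2$. It takes the value 1 on the last column of the table, so $(*)$ fails.

For injectivity, let $i\le2$. Restriction $CH^i(Y)\to CH^i(X)$ is surjective, and the cycle class map of $Y$ is bijective. Suppose $\gamma\in CH^i(Y)$ vanishes in $H^{2i}(X^{an},\mathbb Z)$. By the Gysin sequence, it comes from $H^{2i-2}(Z^{an},\mathbb Z)$. By the Lefschetz hyperplane theorem this group equals $H^{2i-2}(Y^{an},\mathbb Z)$. So $\gamma\in[Z]\cdot CH^{i-1}(Y)$, and $\gamma$ vanishes in $CH^i(X)$. Theorem B gives the last assertion. ∎

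**Remark.** Theorem 4 of [AFH], in its arXiv version, asserts that $Sq^2$ is nonzero on $CH^2(X)$ for a hypersurface complement as in the first row. This needs correction. The relation $3\xi+4\mu=0$ on $X$ forces $\xi=0$ modulo 2. So $CH^2(X)/2$ is generated by $\mu^2$, and $Sq^2(\mu^2)=0$. Even degree over $\mathbb P^1$ constrains the coefficient of $\mu^3$ in a curve class, whereas the argument there applies it to the coefficient of $\xi\mu^2$.

Their conclusion that algebraic Chern classes do not ensure algebraizability is unaffected. The first row proves it on such a complement, and the second gives an example with $c_1=0$.
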